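\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\mv}[1]{\boldsymbol{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SINR}{\mathrm{SINR}}
\newcommand{\RBF}{\mathrm{RBF}}

\begin{document}

\title{Multi-Cell Random Beamforming: The Degrees of Freedom Region from Jensen's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\emph{Random beamforming} (RBF) controls interference in a cellular downlink by user selection alone. Nguyen, Zhang, and Hui determined its \emph{degrees of freedom} (DoF) region when the number of users in each cell grows as a power of the signal-to-noise ratio (SNR). This paper gives a short, self-contained proof of their theorem. We begin at finite SNR $\rho$, with a beam that is offered to $K$ users and shares the channel with $L\geq 1$ equally strong beams. Two applications of Jensen's inequality show that its average rate $r$, in nats, satisfies $\ln(K+1)\leq Lr+(e^r-1)/\rho\leq 1+\frac12+\cdots+\frac1K$. Unequal link strengths change the rate by a bounded amount, so the DoF of every cell can be read off from this inequality, and a separation argument gives the region. No extreme-value asymptotics are used, and no passage from convergence in probability to convergence of the mean is needed.
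\end{abstract}

\section{Introduction}\label{sec:intro}

A multi-antenna base station (BS) can serve several users at once, but the precoders that separate them usually require accurate channel state information (CSI). Opportunistic beamforming \cite{VTL} and its multi-beam form, ``random beamforming (RBF)'' \cite{SH}, require much less. The BS draws orthonormal beams at random and gives each one to the user reporting the best signal-to-interference-plus-noise ratio (SINR) on it. When the users are numerous, the winner is likely to hear very little of the other beams.

Nguyen, Zhang, and Hui \cite{NZH} quantified this effect in a network of mutually interfering cells. Suppose that cell $c$ sends $M_c$ beams and contains on the order of $\rho^{\alpha_c}$ users, where $\rho$ is the signal-to-noise ratio (SNR). They showed that the cell obtains
\begin{align}\label{eq:intro}
M_c\min\left\{1,\frac{\alpha_c}{\sum_l M_l-1}\right\}
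\end{align}
degrees of freedom (DoF), and that the DoF region of RBF is the convex hull of the resulting vectors \cite[Lemma 4.2 and Theorem 4.2]{NZH}. This characterization is the main theorem of \cite{NZH} and the subject of the present paper. The exact finite-SNR rate formulas of \cite{NZH} play no part in it and are not revisited.

The original proof has two stages. The first derives the SINR distribution by Fourier inversion, partial fractions, and contour integration. Huang and Rao \cite[Lemma 1]{HR} obtain that distribution in a few lines by conditioning on the interference. The second stage \cite[Appendix E]{NZH} traps the best user's rate between two thresholds with probability tending to one, by expanding the $K$-th power of the distribution function. It takes one pair of thresholds for each branch of (\ref{eq:intro}). Since the DoF is defined through the \emph{average} rate, a further tail estimate is also needed, which is left implicit there. Estimates of the same kind appear in the sequel \cite{NZH2} on multi-antenna receivers. Lee, Choi, and Rao \cite{LCR} derive the number of users that suffices for a target DoF by a different, geometric route, based on a measure of how well the interfering channels align. The simplest earlier proof of the whole theorem that we know of thus combines the conditioning step of \cite{HR} with the threshold estimates of \cite{NZH}.

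We keep the conditioning step and dispense with the threshold estimates. The tool is classical: an expected order statistic can be bounded by a quantile through a convex transformation and Jensen's inequality. This idea is due to van Zwet \cite{vanZwet}; see \cite{ALO} for a recent treatment. Two-sided quantile bounds on the ergodic capacity of antenna selection, without interference, are given by Bai {\it et al.} \cite[Theorem 6]{Bai}. Mapping SINRs to uniform variables and comparing unequal interferers with equal ones are also known devices, both used in \cite{HR}. What we add is the observation that, as soon as there is one interfering beam, the tail function of a user's \emph{rate} is both convex and log-concave. Jensen's inequality then applies in both directions, and the two bounds are close enough to settle the theorem. The argument has two parts.
\begin{itemize}
\item {\bf Finite-SNR Case}: For a beam with $K$ candidate users and $L\geq1$ equally strong interfering beams, the average rate $r$ solves
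\[
Lr+\frac{e^r-1}{\rho}=\ln K+\theta \quad\text{for some }\theta\in[0,1].
\]
This holds for every $K$ and $\rho$. The rate of a beam in the actual network is within a constant of $r$.
\item {\bf High-SNR Case}: The first term on the left stops $r$ near $(\ln K)/L$, and the second stops it near $\ln\rho$. These are the two branches of (\ref{eq:intro}). The convex hull description follows because silencing a BS never harms another cell.
\end{itemize}

Section \ref{sec:model} fixes the model, Section \ref{sec:finite} states the rate bounds, and Section \ref{sec:dof} deduces the DoF region. Section \ref{sec:concl} contains closing comments. Sections \ref{sec:largeK} and \ref{sec:opt} record by-products and are not needed for the main theorem.

{\it Notations}: Vectors are written in bold face, $\E[\cdot]$ is expectation, and $\mathrm{conv}$ is the convex hull. The standard circularly symmetric complex Gaussian law is $\mathcal{CN}(0,1)$, and the exponential law of mean one is $\mathrm{Exp}(1)$. We write $H_K=\sum_{j=1}^K1/j$, so that $\ln K\leq H_K\leq 1+\ln K$. By convention, $x/0=+\infty$ for every $x\geq0$.

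\section{System Model}\label{sec:model}

We use the model of \cite{NZH}. There are $C$ cells, and cell $c$ has one BS with $N_T$ antennas and $K_c\geq1$ single-antenna users. BS $l$ divides its power equally among $M_l\in\{0,\ldots,N_T\}$ orthonormal beams $\mv{\phi}_1^{(l)},\ldots,\mv{\phi}_{M_l}^{(l)}$, drawn independently of the channels. We put $\mv{m}=[M_1,\ldots,M_C]^T$, and $\rho$ is the ratio of the total power of a BS to the noise power. The channel from BS $l$ to user $k$ of cell $c$ is the row vector $\sqrt{\gamma_{l,c}}\,\mv{h}_k^{(l,c)}$. All entries of all the $\mv{h}_k^{(l,c)}$ are independent $\mathcal{CN}(0,1)$ variables. The attenuations are constants, with $\gamma_{c,c}=1$ and $0\leq\gamma_{l,c}<1$ for $l\neq c$. On beam $m$ of its own cell, the user sees
\begin{align}\label{eq:sinr}
\SINR_{k,m}^{(c)}=\frac{\frac{1}{M_c}\big|\mv{h}_k^{(c,c)}\mv{\phi}_m^{(c)}\big|^2}
{\frac1\rho+\sum_{(l,i)\neq(c,m)}\frac{\gamma_{l,c}}{M_l}\big|\mv{h}_k^{(l,c)}\mv{\phi}_i^{(l)}\big|^2},
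\end{align}
where the sum runs over all other transmitted beams. Each beam goes to the user with the largest SINR on it. The average sum-rate of cell $c$ is therefore
\begin{align}\label{eq:rate}
R_{\RBF}^{(c)}=M_c\,\E\left[\max_{1\leq k\leq K_c}\log_2\left(1+\SINR_{k,1}^{(c)}\right)\right],
\end{align}
and it is zero if $M_c=0$.

Projections of a standard complex Gaussian vector on orthonormal directions are independent $\mathcal{CN}(0,1)$ variables. Hence the gains $|\mv{h}_k^{(l,c)}\mv{\phi}_i^{(l)}|^2$ are independent $\mathrm{Exp}(1)$ variables. For $M_c\geq1$, the number of interference terms with a nonzero coefficient in (\ref{eq:sinr}) is
\begin{align}\label{eq:L}
L_c(\mv{m})=\Big(\sum_{l:\,\gamma_{l,c}>0}M_l\Big)-1 .
\end{align}
This equals $\sum_{l=1}^CM_l-1$ when all cells interfere with one another.

\section{Rate Bounds for Multi-Cell Random Beamforming: Finite-SNR Analysis}\label{sec:finite}

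This section treats equally strong beams first, as they occur in a single cell. The multi-cell problem is then reduced to that case.

\subsection{Single-Cell RBF}

For integers $K\geq1$ and $L\geq0$, and for $\rho>0$, define
\begin{align}\label{eq:ref}
S_k=\frac{X_k}{\frac1\rho+Y_{k,1}+\cdots+Y_{k,L}},\qquad
r(K,L,\rho)=\E\left[\max_{1\leq k\leq K}\ln(1+S_k)\right],
\end{align}
where all the $X_k$ and $Y_{k,j}$ are independent $\mathrm{Exp}(1)$ variables. An isolated cell with $K$ users and $M$ beams has sum-rate exactly $\frac{M}{\ln2}\,r(K,M-1,\rho/M)$. The following inequality is the core of the paper.

\begin{lemma}\label{lem:key}
For $L\geq1$, the rate $r=r(K,L,\rho)$ satisfies
\begin{align}\label{eq:key}
\ln(K+1)\;\leq\;Lr+\frac{e^r-1}{\rho}\;\leq\;H_K .
\end{align}
The right-hand inequality also holds for $L=0$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:key}.
\end{IEEEproof}

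\begin{corollary}\label{cor:explicit}
For every $L\geq0$,
\begin{align}\label{eq:explicit}
\min\left\{\ln\rho,\frac{\ln K}{L}\right\}-1\;\leq\;r(K,L,\rho)\;\leq\;\min\left\{\ln(1+\rho H_K),\frac{H_K}{L}\right\}.
\end{align}
\end{corollary}
\begin{IEEEproof}
The two middle terms of (\ref{eq:key}) are nonnegative, so each is at most $H_K$. This is the upper bound. For the lower bound, let $L\geq1$. Either $r\geq\ln\rho$, or else $(e^r-1)/\rho<1$ and (\ref{eq:key}) gives $Lr\geq\ln K-1$. For $L=0$, a single user suffices: $r\geq\E[\ln(\rho X_1)]\geq\ln\rho+\int_0^1\ln x\,dx=\ln\rho-1$.
\end{IEEEproof}

\begin{remark}
The two ends of (\ref{eq:key}) differ by less than Euler's constant $0.577\ldots$, and the middle has slope at least $L$ in $r$. Lemma \ref{lem:key} thus confines $r$ to an interval shorter than $0.58/L$, for all $K$ and $\rho$. In the noise-free limit the upper bound is an equality, $r=H_K/L$. We do not claim this limiting case as new; cf.\ the study of RBF with a moderate number of users in \cite{KGS}.
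\end{remark}

\subsection{Multi-Cell RBF}

With several cells, (\ref{eq:sinr}) differs from (\ref{eq:ref}) only by constant coefficients. Their effect on the rate is bounded.

\begin{lemma}\label{lem:compare}
Let $M_c\geq1$, and let $\epsilon$ be the smallest positive number among the $\gamma_{l,c}/M_l$ with $M_l\geq1$. Then, for all $K_c$ and $\rho$,
\begin{align}\label{eq:compare}
\left|R_{\RBF}^{(c)}-\frac{M_c}{\ln2}\,r\big(K_c,L_c(\mv{m}),\rho\big)\right|\leq M_c\log_2\frac1\epsilon .
\end{align}
\end{lemma}
\begin{IEEEproof}
Replacing every nonzero coefficient of a gain in $\SINR_{k,1}^{(c)}$ by $1$ produces the variable $S_k$ of (\ref{eq:ref}) with $L=L_c(\mv{m})$. These coefficients lie in $[\epsilon,1]$, so
\[
\epsilon S_k\leq\SINR_{k,1}^{(c)}\leq S_k/\epsilon .
\]
Hence $\ln(1+\SINR_{k,1}^{(c)})$ and $\ln(1+S_k)$ differ by at most $\ln(1/\epsilon)$. The same is then true of their maxima over $k$, and of the expectations of these maxima.
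\end{IEEEproof}

\subsection{Sum-Rate as $K_c\to\infty$}\label{sec:largeK}

The same two lemmas give the fixed-SNR scaling law of \cite{SH} and \cite[Proposition 3.1]{NZH}. Fix $\rho$ and let $K\to\infty$. By (\ref{eq:explicit}), $r=O(\ln\ln K)$. For $L\geq1$, (\ref{eq:key}) then reads $e^r/\rho=\ln K+O(\ln\ln K)$, so $r=\ln(\rho\ln K)+o(1)$. This remains true for $L=0$, since $r(K,1,\rho)\leq r(K,0,\rho)\leq\ln(1+\rho H_K)$. Lemma \ref{lem:compare} now yields the following statement.

\begin{proposition}
For fixed $\rho$ and $\mv{m}$, we have $R_{\RBF}^{(c)}=M_c\log_2\ln K_c+O(1)$ as $K_c\to\infty$.
\end{proposition}

\section{Degrees of Freedom Region: High-SNR Analysis}\label{sec:dof}

We now let the SNR and the numbers of users grow together. The region to be determined is the one defined in \cite[Definition 4.2]{NZH}.

\begin{definition}\label{def:region}
The DoF region $\mathcal{D}_{\RBF}$ is the set of all $\mv{x}\in\mathbb{R}_+^C$ such that
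\begin{align}\label{eq:def}
\mv{\omega}^T\mv{x}\leq\lim_{\rho\to\infty}\ \max_{\mv{m}\in\{0,\ldots,N_T\}^C}\ \sum_{c=1}^C\omega_c\frac{R_{\RBF}^{(c)}}{\log_2\rho}
\qquad\text{for every }\mv{\omega}\in\mathbb{R}_+^C .
\end{align}
\end{definition}

\begin{assumption}\label{ass:K}
For each $c$, $\ln K_c/\ln\rho\to\alpha_c\in[0,\infty)$ as $\rho\to\infty$.
\end{assumption}

This is implied by the hypothesis $K_c/\rho^{\alpha_c}\to a_c>0$ of \cite{NZH}. We write $\mathcal{D}_{\RBF}(\mv{\alpha})$ for the region under Assumption \ref{ass:K}, where $\mv{\alpha}=[\alpha_1,\ldots,\alpha_C]^T$.

\subsection{Single-Cell Case}

\begin{lemma}\label{lem:limit}
Fix $L\geq0$. If $\ln K/\ln\rho\to\alpha\in[0,\infty)$ as $\rho\to\infty$, then
\begin{align}
\frac{r(K,L,\rho)}{\ln\rho}\to\min\left\{1,\frac{\alpha}{L}\right\}.
\end{align}
\end{lemma}
\begin{IEEEproof}
Divide (\ref{eq:explicit}) by $\ln\rho$. Both ends tend to the stated limit, because $H_K=\ln K+O(1)$ and $\ln(1+\rho H_K)=\ln\rho+O(\ln\ln\rho)$.
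\end{IEEEproof}

\begin{remark}
An isolated cell with $M$ beams thus has $M\min\{1,\alpha/(M-1)\}$ DoF. Put $n=\lfloor\alpha\rfloor+1$. The DoF equals $M$ for $M\leq n$, and equals the nonincreasing function $\alpha M/(M-1)$ for $M\geq n+1$. Its maximum over $M\leq N_T$ is therefore $N_T$ if $\alpha\geq N_T-1$. Otherwise it is the larger of $n$ and $\alpha(n+1)/n$, attained with $n$ or $n+1$ beams, respectively. This recovers \cite[Theorem 4.1]{NZH}.
\end{remark}

\subsection{Multi-Cell Case}

The right side of (\ref{eq:compare}) depends on neither $\rho$ nor $K_c$. Lemmas \ref{lem:compare} and \ref{lem:limit} therefore give the DoF of each cell at once.

\begin{lemma}\label{lem:cell}
Under Assumption \ref{ass:K}, for each fixed $\mv{m}$ the ratio $R_{\RBF}^{(c)}/\log_2\rho$ converges to
\begin{align}\label{eq:dc}
d_c(\mv{m})=
\begin{cases}
M_c\min\left\{1,\dfrac{\alpha_c}{L_c(\mv{m})}\right\}, & M_c\geq1,\\[2mm]
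0, & M_c=0.
\end{cases}
\end{align}
\end{lemma}

With $\mv{d}(\mv{m})=[d_1(\mv{m}),\ldots,d_C(\mv{m})]^T$, the theorem of Nguyen, Zhang, and Hui takes the following form.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass:K},
\begin{align}\label{eq:main}
\mathcal{D}_{\RBF}(\mv{\alpha})=\mathrm{conv}\left\{\mv{d}(\mv{m}):\ \mv{m}\in\{0,\ldots,N_T\}^C\right\}.
\end{align}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:main}.
\end{IEEEproof}

\begin{remark}
When all the $\gamma_{l,c}$ are positive, (\ref{eq:dc}) is the formula (\ref{eq:intro}) of \cite{NZH}. Two boundary cases are made explicit here. A BS with $\gamma_{l,c}=0$ must not be counted as an interferer of cell $c$. Also, a beam with no interferer has one DoF even when $\alpha_c=0$, where (\ref{eq:intro}) contains $0/0$.
\end{remark}

\begin{remark}
A footnote in \cite{NZH} mentions that the result extends to attenuations that vary from user to user. If all of them, direct links included, lie in a fixed interval $[\delta,1]$ with $\delta>0$, then the proof of Lemma \ref{lem:compare} applies unchanged with $\epsilon=\delta/N_T$. Theorem \ref{thm:main} therefore holds in that setting too.
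\end{remark}

\subsection{Optimality of Multi-Cell RBF}\label{sec:opt}

If $\alpha_c\geq CN_T-1$ for all $c$, then $\mv{d}(\mv{m})=\mv{m}$ and (\ref{eq:main}) is the cube $[0,N_T]^C$. To see that no scheme does better, we follow \cite{NZH} in removing the inter-cell interference and quoting \cite[Theorem 1]{JG}. That result states that a Gaussian broadcast channel with $N_T$ transmit antennas, single-antenna users with channels $\mv{h}_1,\ldots,\mv{h}_K$, and SNR $\rho$ has sum capacity at most
\[
N_T\log_2\Big(1+\frac{\rho}{N_T}\max_k\|\mv{h}_k\|^2\Big).
\]
The maximum of $K$ independent $\mathrm{Exp}(1)$ variables has mean $H_K$; see (\ref{eq:means}). Maximizing each of the $N_T$ coordinates separately thus gives $\E[\max_k\|\mv{h}_k\|^2]\leq N_TH_K$. By Jensen's inequality, the average sum-rate of cell $c$ is at most $N_T\log_2(1+\rho H_{K_c})$, which amounts to $N_T$ DoF. This recovers \cite[Proposition 4.4]{NZH}.

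\begin{proposition}
If $\alpha_c\geq CN_T-1$ for all $c$, then $\mathcal{D}_{\RBF}(\mv{\alpha})=[0,N_T]^C$, and this is also the DoF region of the downlink with full CSI.
\end{proposition}

\section{Conclusions}\label{sec:concl}

The DoF region of multi-cell RBF follows from one finite-SNR inequality, in which interference contributes a term linear in the average rate and noise contributes an exponential term. The inequality bounds the average rate itself from both sides, for any number of users. Achievability and converse, at low and high user density, are therefore obtained together. The fixed-SNR scaling law and the extension to user-dependent attenuations follow from the same bound.

\appendices

\section{Proof of Lemma \ref{lem:key}}\label{app:key}

Put $Z_k=\ln(1+S_k)$ and $Z=\max_kZ_k$. Then $r=\E[Z]$, which is finite because $0\leq Z\leq\rho\sum_kX_k$. Let
\[
g(z)=Lz+\frac{e^z-1}{\rho},
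\]
an increasing bijection of $[0,\infty)$ onto itself. For $z\geq0$ and $s=e^z-1$, conditioning on the $Y_{k,j}$ and using $\E[e^{-sY_{k,j}}]=1/(1+s)$ gives the known tail \cite{SH}, \cite{HR}
\begin{align}
\Pr\{Z_k>z\}=\E\left[e^{-s(1/\rho+Y_{k,1}+\cdots+Y_{k,L})}\right]=\frac{e^{-s/\rho}}{(1+s)^L}=e^{-g(z)} .
\end{align}
So the $g(Z_k)$ are independent $\mathrm{Exp}(1)$ variables, and $g(Z)$ is their maximum. Equivalently, $U=e^{-g(Z)}$ is the minimum of $K$ independent uniform variables on $(0,1)$, with $\Pr\{U>u\}=(1-u)^K$. Since $g(Z)=\int_U^1du/u$, we obtain
\begin{align}\label{eq:means}
\E\big[e^{-g(Z)}\big]=\int_0^1(1-u)^Kdu=\frac{1}{K+1},\qquad
\E[g(Z)]=\int_0^1\frac{1-(1-u)^K}{u}\,du=H_K,
\end{align}
the last integrand being $\sum_{j=0}^{K-1}(1-u)^j$.

The function $g$ is convex, so Jensen's inequality gives $g(r)\leq\E[g(Z)]=H_K$.

If $L\geq1$, then $g'=L+g''\geq\max\{1,g''\}$, and hence $(e^{-g})''=\big((g')^2-g''\big)e^{-g}\geq0$. Thus $e^{-g}$ is convex as well, and Jensen's inequality gives $e^{-g(r)}\leq\E[e^{-g(Z)}]=1/(K+1)$. That is, $g(r)\geq\ln(K+1)$. \hfill$\blacksquare$

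\section{Proof of Theorem \ref{thm:main}}\label{app:main}

There are finitely many $\mv{m}$, so by Lemma \ref{lem:cell} the right side of (\ref{eq:def}) equals $\max_{\mv{m}}\mv{\omega}^T\mv{d}(\mv{m})$. Every point of the convex hull in (\ref{eq:main}) therefore lies in $\mathcal{D}_{\RBF}(\mv{\alpha})$.

Conversely, take $\mv{x}\in\mathcal{D}_{\RBF}(\mv{\alpha})$ and any $\mv{v}\in\mathbb{R}^C$. Set $\omega_c=\max\{v_c,0\}$, and choose $\mv{m}$ with $\mv{\omega}^T\mv{x}\leq\mv{\omega}^T\mv{d}(\mv{m})$. Form $\mv{m}'$ from $\mv{m}$ by silencing every BS $c$ with $v_c<0$. The silenced cells have $\omega_c=0$ and $d_c(\mv{m}')=0$. Every other cell keeps its beams and gains no interferer, so $d_c(\mv{m}')\geq d_c(\mv{m})$ by (\ref{eq:dc}). As $\mv{x}$ is nonnegative,
\[
\mv{v}^T\mv{x}\leq\mv{\omega}^T\mv{x}\leq\mv{\omega}^T\mv{d}(\mv{m})\leq\mv{\omega}^T\mv{d}(\mv{m}')=\mv{v}^T\mv{d}(\mv{m}').
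\]
Thus no hyperplane strictly separates $\mv{x}$ from the hull. The hull is compact and convex, so it contains $\mv{x}$. \hfill$\blacksquare$

\end{document}
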